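# Generalized sorting with predictions by running maxima

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu, Ren, Sun and Zhang proved that generalized sorting, given a predicted orientation with $w$ mistakes, can be solved in polynomial time with $O(n\log n+w)$ probes with high probability. We give a short, self-contained proof using a different algorithm. Each vertex scans its predicted in-neighbours once, in random order, and keeps a running maximum. When it needs a comparison that is not yet known, it waits. The $i$-th correctly predicted edge of a scan is probed with probability at most $2/i$. The total is at most $w+3n\log_2 n$ probes with probability at least $1-n^{-n}$.

## 1. The problem and the result

We are given a graph $G=(V,E)$ with $n$ vertices and $m$ edges. The vertices have a hidden order $x_1<x_2<\dots<x_n$, and every pair $x_ix_{i+1}$ is promised to be an edge. *Probing* an edge reveals which of its ends is smaller. The task is to find the order with few probes. This is the generalized sorting problem of Huang, Kannan and Khanna [3].

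We are also given a *prediction*: an arbitrary orientation of $E$, possibly with cycles. Let $P_v$ be the set of neighbours of $v$ predicted to be smaller than $v$. Let $w$ be the number of mispredicted edges, that is, of pairs $(u,v)$ with $u\in P_v$ and $u>v$. The order and the prediction are fixed in advance, and the algorithm is not told $w$.

**Theorem.** There is a polynomial-time randomized algorithm that always outputs the hidden order and, for every $\lambda\ge 0$, makes at most
$$w+2n\log_2(1+m/n)+\lambda$$
probes with probability at least $1-2^{-\lambda}$. In particular, it makes at most $w+3n\log_2 n$ probes with probability at least $1-n^{-n}$.

### Previous work

The bound $O(n\log n+w)$, in polynomial time and with probability at least $1-1/n$, is the main theorem of Lu, Ren, Sun and Zhang [5, Theorem 1.1]. It is an ingredient of later algorithms for generalized sorting without predictions. These include the $\tilde O(\sqrt{mn})$ bound of Kuszmaul and Narayanan [4], the $\tilde O(n^{4/3})$ bound of Behnezhad and Ferrante [1], and the optimal $O(n\log n)$ expected bound of Daliri and Mackey [2].

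The proof in [5] grows a set of admitted vertices and distinguishes "active" from "ideal" vertices. It maintains two kinds of random certificates showing that a vertex cannot yet be admitted. It proves that vertices are admitted, and certificates expire, in an order independent of the random choices. It then counts records in random permutations and applies a Chernoff bound.

The shortest later proof I know is in [2, Section 2.1]. It merges the two kinds of certificates into "blocking pairs", ranked by a random permutation of $E\times E$. It keeps the admitted set, the fixed admission order, and a separate probing rule for unblocked vertices. It bounds only the expected number of probes, and as written it enumerates all feasible orders. Daliri and Mackey attribute the statement in expectation to Khanna, Putterman and Song (2026, Lemma 2.3), which I know only through [2].

### What is new

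The contribution is a simpler algorithm and proof for the full theorem, including polynomial time and high probability. There is no admitted set, no classification of vertices, no certificates and no sampling of pairs. There is one probing rule, and the analysis rests on two observations:

1. Information flows only upwards in the hidden order. This gives the needed independence without restricting which answers the algorithm may use. In [5], deductions are confined to the admitted set for this purpose.
2. In any set of correctly predicted in-neighbours, at most two elements can cost a probe when scanned last.

The explicit constants, the dependence on $m/n$ and the exponentially small failure probability come at no extra cost.

From [5] I keep four ideas: assigning each edge to its predicted head, charging wrong predictions to $w$, making progress at the smallest unfinished vertex, and playing a random order against events independent of it. The probability calculation is a standard backwards analysis [6]. No outside result is used beyond Markov's inequality and the AM–GM inequality.

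## 2. The algorithm

Direct each probed edge from its smaller end to its larger end. Write $a\prec b$ if the edges probed so far contain a nonempty directed path from $a$ to $b$. This relation is transitive, grows with time, and implies $a<b$. Testing it costs no probes. Let $\bot$ be a dummy element, smaller than all vertices, with $\bot\prec u$ for every vertex $u$ from the start.

Each vertex $v$ independently arranges $P_v$ in a uniformly random list $L_v$ and runs the following process, with its own variable $c$.

```
Scan(v):
    c := ⊥
    for each u in L_v:
        if not (u ≺ c):
            probe uv
            if u < v:
                wait until u ≺ c or c ≺ u
                c := the larger of u and c
```

The scans take turns, in an arbitrary fixed order, for $n$ rounds. In its turn, a scan runs until it finishes or reaches a wait whose condition is false. It resumes there in its next turn. At the end we output $\prec$.

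There are $n^2$ turns and $m$ list entries, so the algorithm makes $O(n^2)$ reachability tests and runs in polynomial time.

By transitivity, each iteration of Scan($v$) preserves the following invariant.

> **(∗)** Among the elements of $L_v$ already processed that are smaller than $v$, the largest is $c$, and all the others are $\prec c$. If there are none, then $c=\bot$.

## 3. Proof of the theorem

**Lemma 1 (correctness).** By the end of round $k$, the scans of $x_1,\dots,x_k$ have finished and have probed every edge of the path $x_1x_2\cdots x_k$.

*Proof.* Use induction on $k$, the case $k=0$ being empty. After round $k-1$, any two vertices below $x_k$ are comparable under $\prec$. So every wait condition of Scan($x_k$) holds, and this scan finishes by the end of round $k$.

Every edge is handled by the scan of one of its ends. Scan($v$) skips $uv$ only when $u<c<v$, so an edge between consecutive vertices is never skipped. ∎

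Thus the output is always correct.

**Lemma 2 (information flows upwards).** The chronological sequence of probes made by the scans of $x_1,\dots,x_k$ depends only on the lists $L_{x_1},\dots,L_{x_k}$.

*Proof.* Other scans affect Scan($v$) only through tests $a\prec b$ with $b<v$. A directed path ending at such a $b$ has all its vertices below $v$, so its edges can be probed only by scans of vertices below $v$. Hence, turn by turn, the scans of $x_1,\dots,x_k$ act exactly as they would if all other scans were switched off. ∎

Each edge is probed at most once, so mispredicted edges cost at most $w$ probes. Let $S_v=\{u\in P_v:u<v\}$ and $d_v=|S_v|$. Let $X_v$ be the number of probed edges $uv$ with $u\in S_v$. It remains to bound $X=\sum_v X_v$.

**Lemma 3 (cost of one scan).** Conditional on any choice of the lists of the vertices below $v$, we have $\mathbb E[2^{X_v}]\le(d_v+1)^2$.

*Proof.* By Lemma 2, the conditioning fixes the sequence $Q$ of probes made by the scans below $v$. For $a<b<v$, let $t(a,b)$ be the length of the shortest prefix of $Q$ containing a directed path from $a$ to $b$. It exists by Lemma 1. The relation $a\prec b$ becomes true exactly when this prefix has been probed.

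For a nonempty set $I\subseteq S_v$, call the following elements *special for $I$*:

- its maximum $z$;
- if $|I|\ge2$, the element $a\in I\setminus\{z\}$ that maximizes $t(a,z)$, with ties broken by a fixed rule.

This definition does not depend on $L_v$.

Let $s_1,\dots,s_d$, where $d=d_v$, be the elements of $S_v$ in the order of $L_v$. This order is uniformly random. Put $I_i=\{s_1,\dots,s_i\}$.

*If $s_iv$ is probed, then $s_i$ is special for $I_i$.* To see this, suppose that $s_i$ is not the maximum $z$ of $I_i$. When the scan reaches $s_i$, invariant (∗) says that $c=z$ and that $a\prec z$ for every $a\in I_i\setminus\{s_i,z\}$. The edge is probed only if $s_i\prec z$ does not yet hold. In that case $t(s_i,z)>t(a,z)$ for all these $a$, so $s_i$ is special.

Let $Y_i$ be the indicator that $s_i$ is special for $I_i$, so that $X_v\le\sum_iY_i$. Reveal the elements backwards, in the order $s_d,s_{d-1},\dots,s_1$. The elements $s_{i+1},\dots,s_d$ determine $Y_{i+1},\dots,Y_d$ and the set $I_i$. Given them, $s_i$ is uniform in $I_i$, so $Y_i=1$ with probability at most $2/i$, and $2^{Y_i}$ has conditional expectation at most $1+2/i$. Therefore
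$$\mathbb E[2^{X_v}]\le\prod_{i=1}^{d}\frac{i+2}{i}=\frac{(d+1)(d+2)}{2}\le(d+1)^2.\qquad∎$$

To finish, reveal the lists in the order $L_{x_1},\dots,L_{x_n}$. By Lemma 2, the first $k$ lists determine $X_{x_1},\dots,X_{x_k}$, so the conditional bounds of Lemma 3 multiply. Since $\sum_v d_v\le m$, the AM–GM inequality gives
$$\mathbb E[2^X]\le\prod_v(d_v+1)^2\le(1+m/n)^{2n}.$$
By Markov's inequality,
$$\Pr\big[X>2n\log_2(1+m/n)+\lambda\big]\le2^{-\lambda}.$$
The algorithm makes at most $w+X$ probes, which proves the first bound of the theorem. For the second, use $1+m/n\le n$ and take $\lambda=n\log_2n$. ∎

## Appendix: the deterministic bound

Lu et al. also give a deterministic algorithm with $O(n(w+1))$ probes [5, Theorem 1.2, written there as $O(nw)$]. For completeness, here is a proof by depth-first search. It is independent of the proof above.

Call Visit on unmarked vertices until none remain. Visit($v$) marks $v$ and then does the following.

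1. For each $u\in P_v$ in turn, if $u$ is unmarked, probe $uv$ and, if $u<v$, call Visit($u$).
2. While the set $\{u\in P_v: uv\text{ is unprobed and }u\not\prec v\}$ is nonempty, probe $uv$ for a $\prec$-maximal element $u$ of this set.

This takes polynomial time. At the end every edge has been probed or deduced, so the order is known. Mispredicted edges cost at most $w$ probes. Every other probe in step 1 marks a new vertex, so there are at most $n$ of these.

For step 2, cut the path $x_1\cdots x_n$ at its mispredicted edges into at most $w+1$ segments. Recursive calls go to smaller vertices, so all of $S_v$ has finished when step 2 of Visit($v$) starts. In particular, once a vertex has finished, its predecessor in its segment (if any) has finished, and the edge between them is known. Hence any two finished vertices of one segment are comparable under $\prec$.

The elements of $S_v$ probed in step 2 were pairwise incomparable at the start of that step, because each is maximal when chosen and its probe removes everything $\prec$ it from the set. So there are at most $w+1$ of them. The total is at most $w+n+n(w+1)$ probes. ∎
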